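\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\newtheorem{lem}{Lemma}[section]

\def\cO{\mathcal{O}}
\def\cc{\mathbb{C}}
\def\pp{\mathbb{P}}
\def\tC{\tilde{C}}
\def\tD{\tilde{D}}
\def\tp{\tilde{p}}
\def\tT{\tilde{\Theta}}
\def\lra{\longrightarrow}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Second order theta functions and the equations of the Prym curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \'etale double cover $\tC \to C$ of a non-hyperelliptic curve of genus
$g$ determines an embedding of $\tC$ in the second component $P'$ of the
kernel of the norm map. Izadi and Pauly showed that, for $g \geq 6$, the
second order theta divisors through $\tC$ cut it out as a scheme. We give
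a short elementary proof, based on the factorization of a determinant. It
applies to all non-hyperelliptic curves of genus $g \geq 5$, and so
settles the case of bi-elliptic curves of genus $5$ as well.
\end{abstract}

\begin{center}
{\Large \sc Introduction}
\end{center}

Let $\pi : \tC \to C$ be a connected \'etale double cover of a smooth
non-hyperelliptic complex projective curve of genus $g$, with covering
involution $\sigma$. The kernel of the norm map has two components,
$$ \Nm^{-1}(\cO) = P \cup P', \qquad \cO \in P, $$
and the second one receives the embedding
$$ i : \tC \lra P', \qquad \tp \longmapsto \cO_{\tC}(\tp - \sigma\tp). $$
Write $\cO(2\Xi'_0)$ for the line bundle of second order theta functions
on $P'$ (see Section 1) and $\Gamma_{\tC} \subset H^0(P',2\Xi'_0)$ for the
subspace of sections which are zero on $i(\tC)$. Donagi (\cite{donagi}
Lemma 4.8) determined the base locus of the corresponding linear system
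for Wirtinger covers. The following statement is, for $g \geq 6$, the main
theorem of Izadi and Pauly (\cite{ip} Theorem 1). They left open the case
of bi-elliptic curves of genus $5$ (\cite{ip} Remark 2.8).

\begin{thmi}\label{main}
For every non-hyperelliptic curve $C$ of genus $g \geq 5$, the base locus
$\Bs(\pp\Gamma_{\tC}) \subset P'$ is equal to $i(\tC)$ as a scheme.
\end{thmi}

In \cite{ip} the support of the base locus is found by means of
Prym-Wirtinger duality, Beauville's special subvarieties and the dual
hypersurface of the canonical curve. Bi-elliptic curves require, in
addition, Debarre's theorem on trisecants of Prym varieties and Shokurov's
description of the Pryms which are Jacobians. The scheme structure is then
obtained from pfaffian divisors parametrized by a moduli space of rank $2$
bundles, using results of Laszlo and of van Geemen and Izadi.

We keep the division into these two steps, but use none of these tools.
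Apart from Mumford's basic description of Prym varieties, we need only
textbook facts on curves and theta divisors. To a base point $x$ we attach
a determinant on $C^{g-1}$ and observe that it is a product of two smaller
determinants (Section 3). Once $g-3$ of the variables are fixed, this
forces a $2 \times 2$ matrix of rational functions to be triangular
(Section 2), and $x \in i(\tC)$ follows. The tangent spaces to the base
locus are computed from Riemann's description of the tangent hyperplanes
to the theta divisor of $\tC$ (Section 4). The second theorem of
\cite{ip}, which compares linear subseries on the Pryms and on $JC$, is
neither used nor reproved here.

\bigskip

Several ingredients come from earlier work. Our equations for $i(\tC)$ are
restrictions of translates of the theta divisor of $\tC$. Such
restrictions were studied by Mumford \cite{mum} and applied to base loci
by Izadi (\cite{izadi} Section 3), and the particular translates we choose
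occur as auxiliary examples in the proof of Lemma 4.3 of \cite{ip}. The
determinants are the Pl\"ucker forms of Brivio and Verra \cite{bv2}. Lemma
\ref{triang} is a more precise version of their observation that a quadric
of rank at most $4$ attached to a rank $2$ bundle comes from a line
subbundle with two sections (\cite{bv1} Proposition 1.11). The degree
count in Lemma \ref{fixed} is the one made in \cite{ip} Lemma 2.6.

\section{Notation and preliminaries}

From now on $C$ is non-hyperelliptic of genus $g \geq 5$. Its canonical
bundle is $\omega$, and $\alpha$ is the line bundle of order $2$ with
$\pi_*\cO_{\tC} = \cO \oplus \alpha$. The curve $\tC$ has genus $2g-1$,
and for any line bundle $\xi$ on $C$
\begin{equation}\label{split}
H^0(\tC,\pi^*\xi) = H^0(\xi) \oplus H^0(\xi\alpha).
\end{equation}
We put $A = H^0(\omega\alpha)$. This space has dimension $g-1$ and is the
cotangent space to $P'$ at any point. Restriction of cotangent vectors
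from $J\tC$ to $P'$ is the projection
$H^0(\omega_{\tC}) = H^0(\omega) \oplus A \to A$. Since $C$ is not
hyperelliptic, the systems $|\omega(-p)|$ have no base points and
\begin{equation}\label{notdiff}
\alpha \not\cong \cO(p-q) \qquad \text{for all } p,q \in C.
\end{equation}
By Riemann-Roch, \eqref{notdiff} says that $|\omega\alpha|$ has no base
points either.

\bigskip
\noindent
{\em Theta functions}
\bigskip

Let $\tT = \{ \lambda \in \Pic^{2g-2}(\tC) \mid h^0(\lambda) > 0 \}$ be
the theta divisor of $\tC$. We use three standard facts.
\begin{enumerate}
\item[(a)] If $\tD$ is an effective divisor of degree $2g-2$ with
$h^0(\tD) = 1$, then $\tT$ is smooth at $\cO(\tD)$, and its tangent
hyperplane is defined by the differential, unique up to a scalar, which
vanishes on $\tD$ (Riemann, see \cite{acgh} Chapter VI).
\item[(b)] The fibre $\Nm^{-1}(\omega)$ consists of two cosets $P_{even}$
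and $P_{odd}$ of $P$, distinguished by the parity of $h^0$. On $P_{even}$
the divisor $\tT$ cuts out $2\Xi$, where $\Xi$ defines a principal
polarization \cite{mum}.
\item[(c)] The divisor $\Xi$ contains no coset of the group $P[2]$ of
$2$-torsion points (see e.g.\ \cite{mp} Theorem 1.1). Indeed, the
translates of $2\Xi$ by $P[2]$ span the base point free system $|2\Xi|$,
because the theta group acts irreducibly.
\end{enumerate}

For $\xi \in \Pic^{g-1}(C)$, pull back $\cO(\tT)$ to $P'$ by the map
$x \mapsto x \otimes \pi^*\xi$. The result is independent of $\xi$, since
$\pi^*$ is dual to $\Nm$ and $\Nm$ is constant on $P'$. This is the line
bundle $\cO(2\Xi'_0)$. (By the projection formula it is also the pull-back
of the determinant bundle by $x \mapsto \pi_*x$, which is the definition
in \cite{ip}.) For an effective divisor $D$ of degree $g-1$ on $C$, the
equation of $\tT$ therefore gives a section
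$\theta_D \in H^0(P',2\Xi'_0)$, and
$$ \theta_D(x) = 0 \iff h^0(x(\pi^*D)) > 0. $$

\begin{lem}\label{equations}
If $h^0(\omega\alpha(-D)) > 0$, then $\theta_D \in \Gamma_{\tC}$.
\end{lem}

\begin{proof}
Riemann-Roch gives $h^0(\alpha(D)) > 0$, so $h^0(\pi^*D) \geq 2$ by
\eqref{split}. Hence $h^0(\pi^*D + \tp - \sigma\tp) > 0$ for every
$\tp \in \tC$.
\end{proof}

\begin{lem}\label{nonzero}
Let $x \in P'$ and $0 \leq k \leq g-1$. Then $h^0(x(\pi^*B)) = 0$ for a
general effective divisor $B$ of degree $k$ on $C$.
\end{lem}

\begin{proof}
By semi-continuity and passage to subdivisors, it is enough to find one
such $B$ of degree $g-1$. The involution $\sigma^*$ preserves $P_{odd}$
and acts as $-1$ on $P$, so its fixed points in $P_{odd}$ form a coset of
$P[2]$. Translation by $x$ takes this coset into $P_{even}$. By (c) there
is thus a $\sigma$-invariant $\lambda \in P_{odd}$ with
$h^0(x \otimes \lambda) = 0$. As $\pi$ is \'etale, $\lambda = \pi^*\xi$
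for some $\xi$. The number $h^0(\xi) + h^0(\xi\alpha)$ is odd, so we can
take $B$ in $|\xi|$ or in $|\xi\alpha|$.
\end{proof}

\bigskip
\noindent
{\em Projection from general points}
\bigskip

If $W$ is a space of sections of a vector bundle $E$ on $C$ and $Z$ is an
effective divisor, we write $W(-Z) = W \cap H^0(E(-Z))$.

Let $U$ be an $m$-dimensional space of sections of a line bundle and let
$Z$ be general of degree $k < m$. Then $\dim U(-Z) = m-k$, and
\begin{equation}\label{general}
\text{a general element of } U(-Z) \text{ is a general element of } U.
\end{equation}
Indeed, the pairs $(Z,[u])$ with $u \in U(-Z)$ and $Z$ general form an
irreducible variety of dimension $m-1$, which maps to $\pp U$ with finite
fibres. By Bertini's theorem the divisor of such an element is the sum of
the fixed divisor of $U$ and a reduced divisor disjoint from it.

\begin{lem}\label{fixed}
Let $U \subset H^0(L)$ be either $A$ (with $L = \omega\alpha$) or a
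hyperplane in $H^0(\omega)$ (with $L = \omega$). For a general effective
divisor $Z$ of degree $g-3$, let $B$ be the fixed divisor of the pencil
$U(-Z) \subset H^0(L(-Z))$.
\begin{enumerate}
\item If $U = H^0(\omega(-p))$ for some $p \in C$, then $B = p$.
\item Otherwise $B = 0$ or $B = \tau Z$, where $\tau$ is an involution of
$C$ which depends only on $U$.
\end{enumerate}
\end{lem}

\begin{proof}
The fixed divisor of $U$ is $p$ in the first case and $0$ in the second.
The moving part defines a morphism $\phi : C \to \pp^{g-2}$, of some
degree $d$ onto a non-degenerate curve $Y$. From
$d(g-2) \leq d \deg Y \leq 2g-2$ and $g \geq 5$ we get $d \leq 2$. In the
first case $d$ divides $2g-3$, so $d = 1$.

By \eqref{general}, a general hyperplane $H$ through $\phi(Z)$ is a
general hyperplane. So $\phi^*H$ is reduced and, by the general position
theorem (\cite{acgh} page 109), any $g-2$ points of $H \cap Y$ are
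linearly independent. The span of the $g-3$ points of $\phi(Z)$ therefore
contains no other point of $Y$. Hence the hyperplanes through $\phi(Z)$
pull back to a pencil whose fixed divisor is the reduced divisor
$\phi^{-1}(\phi(Z))$. This is $Z$ if $d = 1$. If $d = 2$ it is
$Z + \tau Z$, where $\tau$ is the involution of $C$ over $Y$.
\end{proof}

\section{Rank $2$ bundles and determinants}

Let $E$ be a vector bundle of rank $n$ on $C$ and let $W \subset H^0(E)$
have dimension $nm$. The determinant of the evaluation map
$$ W \lra E_{p_1} \oplus \dots \oplus E_{p_m} $$
is a section $\delta_W$ of $(\det E)^{\boxtimes m}$ on $C^m$. It is
defined up to a nonzero scalar, and equalities between such sections are
meant in this sense. It vanishes when two of the $p_j$ coincide. It is
symmetric if $n = 2$. If $n = 1$, it is the alternating tensor which spans
$\Lambda^m W \subset H^0(E)^{\otimes m}$, and in particular it is not
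zero.

Fix the last $k$ points, call their sum $Z$, and suppose that $\delta_W$
does not become identically zero. The evaluation map is block triangular,
so $W(-Z)$ has dimension $n(m-k)$ and
\begin{equation}\label{restrict}
\delta_W(p_1,\dots,p_{m-k},Z) = \delta_{W(-Z)}(p_1,\dots,p_{m-k})
\end{equation}
under the inclusion $\det(E(-Z)) = (\det E)(-nZ) \subset \det E$.

\begin{lem}\label{triang}
Let $E$ be a rank $2$ bundle with $\det E = L_1 \otimes L_2$. Let
$W \subset H^0(E)$ have dimension $4$ and, for $j = 1,2$, let
$U_j \subset H^0(L_j)$ have dimension $2$ and fixed divisor $B_j$. If
$$ \delta_W = \delta_{U_1}\delta_{U_2} \qquad \text{on } C \times C, $$
then for $j = 1$ or $j = 2$ there is a nonzero homomorphism
$L_j(-B_j) \to E$.
\end{lem}

\begin{proof}
Choose a point $(o,o')$ where $\delta_{U_1}\delta_{U_2}$ is not zero. Then
$W = W(-o') \oplus W(-o)$, and likewise for $U_j$. Take bases
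$s = (s_1,s_2)$ of $W(-o')$ and $t = (t_1,t_2)$ of $W(-o)$, and generators
$u_j$ of $U_j(-o')$ and $v_j$ of $U_j(-o)$. Near $o$, the pair $s$ is a
frame of $E$ and $u_j$ is a frame of $L_j$. Viewing $s$ and $t$ as
columns, we can write
$$ t = Ms, \qquad v_j = f_j u_j, $$
where the $f_j$ and the entries of the $2 \times 2$ matrix $M$ are
rational functions which vanish at $o$. In these frames
$$ \delta_W(p,q) = \det \begin{pmatrix} I & I \\ M(p) & M(q) \end{pmatrix}
= \det(M(q)-M(p)), \qquad \delta_{U_j}(p,q) = f_j(q)-f_j(p). $$
Restricting the hypothesis to $C \times \{o'\}$ shows, by
\eqref{restrict}, that $s_1 \wedge s_2$ is a constant multiple of
$u_1u_2$. After rescaling $v_1$ the hypothesis therefore reads
\begin{equation}\label{quadric}
\det(M(q)-M(p)) = (f_1(q)-f_1(p))\,(f_2(q)-f_2(p)).
\end{equation}

Consider the quadratic form $Q(N,y_1,y_2) = \det N - y_1y_2$, where
$N = (n_{kl})$ is a $2 \times 2$ complex matrix, and the vectors
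$\gamma(p) = (M(p),f_1(p),f_2(p))$ for $p$ near $o$. By \eqref{quadric},
$Q$ vanishes on all differences $\gamma(q)-\gamma(p)$. Since
$\gamma(o) = 0$, the vectors $\gamma(p)$ are isotropic and mutually
orthogonal. So on their linear span $T$ we have
$$ \det N = y_1y_2, $$
and $y_1,y_2$ are nonzero linear forms on $T$.

The matrices $N$ which occur on the hyperplane $\{y_1 = 0\}$ of $T$ form a
vector space of singular $2 \times 2$ matrices. Such matrices have a
common kernel vector, or else their images lie in a common line. We are
free to change the bases $s$ and $t$ by elements of $SL_2(\cc)$. After one
such change, both entries of some row or column of $N$ are constant
multiples of $y_1$ on $T$. After a second one we have $n_{12} = 0$ on $T$.
Then $n_{11}n_{22} = y_1y_2$, and unique factorization of polynomials on
$T$ gives $n_{11} = c\,y_j$ for some $j$ and some $c \in \cc^*$. In other
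words
$$ t_1 = c f_j s_1. $$
As $t_1$ is regular, $s_1$ vanishes on the polar divisor of $f_j$. This
divisor is $\dv(u_j) - B_j$, so $s_1$ defines the required homomorphism.
\end{proof}

\section{The support of the base locus}

In this section $x$ is a point of $\Bs(\pp\Gamma_{\tC})$, and we show that
it lies on $i(\tC)$. Put
$$ E = \pi_*(\omega_{\tC}\,x^{-1}), \qquad W = H^0(E). $$
The bundle $E$ has rank $2$ and determinant
$\Nm(\omega_{\tC}\,x^{-1}) \otimes \alpha = \omega^2\alpha$. Since
$x \neq \cO$, we have $\dim W = 2g-2$. Thus $\delta_W$ and $\delta_A$ are
both defined on $C^{g-1}$.

\begin{lem}\label{factor}
There is a hyperplane $V \subset H^0(\omega)$ such that
$\delta_W = \delta_A\,\delta_V$.
\end{lem}

\begin{proof}
Consider $g-1$ distinct points with sum $D$. Riemann-Roch on $\tC$ gives
$h^0(E(-D)) = h^0(x(\pi^*D))$, so at the corresponding point of $C^{g-1}$
$$ \delta_W = 0 \iff \theta_D(x) = 0, \qquad\qquad
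\delta_A = 0 \iff h^0(\omega\alpha(-D)) > 0. $$
By Lemma \ref{nonzero}, $\delta_W$ is not identically zero. It vanishes on
the diagonals and, by Lemma \ref{equations}, at all the other zeros of
$\delta_A$.

Next, the divisor of $\delta_A$ is reduced. Each of its components
dominates $C^{g-2}$ under one of the projections which forget a factor. By
\eqref{restrict} and \eqref{general}, the restriction of $\delta_A$ to a
general fibre of this projection is a general section of $\omega\alpha$,
and such a section has simple zeros.

It follows that $\delta_W/\delta_A$ is a nonzero regular section of
$\omega^{\boxtimes(g-1)}$. As $\delta_W$ is symmetric and $\delta_A$ is
alternating, it belongs to $\Lambda^{g-1}H^0(\omega)$. Since
$h^0(\omega) = g$, every nonzero element of this space spans
$\Lambda^{g-1}V$ for some hyperplane $V$.
\end{proof}

Now fix $g-3$ general points, with sum $Z$. By \eqref{restrict},
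$$ \delta_{W(-Z)} = \delta_{A(-Z)}\,\delta_{V(-Z)}
\qquad \text{on } C \times C. $$
Apply Lemma \ref{triang} to the bundles $E(-Z)$, $\omega\alpha(-Z)$ and
$\omega(-Z)$, and twist back by $Z$. We obtain a nonzero homomorphism
$L(-B) \to E$, where $L$ is $\omega\alpha$ or $\omega$, and $B$ is the
divisor of Lemma \ref{fixed} for $U = A$ or $U = V$ respectively. In both
cases $\pi^*L = \omega_{\tC}$, so by adjunction
$$ h^0(x^{-1}(\pi^*B)) > 0. $$
The spaces $A$ and $V$ were fixed before $Z$ was chosen, so a divisor
$\tau Z$ as in Lemma \ref{fixed} is general of degree $g-3$. Lemma
\ref{nonzero}, applied to $x^{-1} \in P'$, therefore excludes both $B = 0$
and $B = \tau Z$. Hence $B$ is a point $p = \pi(\tp)$, and
$$ x = \cO_{\tC}(\tp + \sigma\tp - \tD) $$
for some effective divisor $\tD$ of degree $2$. The norm of $\tD$ is
linearly equivalent to $2p$, hence equal to $2p$ because $C$ is not
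hyperelliptic. As $x \neq \cO$, the divisor $\tD$ is $2\sigma\tp$ or
$2\tp$. So $x = i(\tp)$ or $x = i(\sigma\tp)$.

\section{The scheme structure of the base locus}

Let $x = i(\tp)$ and $p = \pi(\tp)$. We will prove

\begin{lem}\label{tangent}
A general element of $H^0(\omega\alpha(-p)) \subset A = T_x^*P'$ is the
differential at $x$ of an element of $\Gamma_{\tC}$.
\end{lem}

This completes the proof of Theorem \ref{main}. Indeed,
$H^0(\omega\alpha(-p))$ is a hyperplane in $A$, so the Zariski tangent
space to $\Bs(\pp\Gamma_{\tC})$ at $x$ has dimension at most $1$. By
Section 3 this scheme is supported on the curve $i(\tC)$. It is therefore
smooth, hence reduced, at each of its points.

\begin{proof}[Proof of Lemma \ref{tangent}]
Let $F$ be the fixed divisor of $|\omega\alpha(-p)|$. The moving part has
dimension $g-3$ and degree $2g-3-\deg F$. Clifford's inequality, which is
strict here because $C$ is not hyperelliptic, gives $\deg F \leq 2$. So we
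can fix a point $r \in C$ with $F \leq F_{red} + r$.

Let $Z$ be a general effective divisor of degree $g-3$, and let $B$ be the
fixed divisor of the pencil $|\omega\alpha(-Z)|$. By Lemma \ref{fixed},
$B$ is $0$ or $\tau Z$, so $Z+B$ is disjoint from $p+F$. The space
$H^0(\omega\alpha(-p-Z))$ is spanned by one section $a$, which by
\eqref{general} is a general element of $H^0(\omega\alpha(-p))$. As a
section of $\omega\alpha$ it has divisor
$$ \dv(a) = p + Z + B + R, $$
where $R$ is the sum of $F$ and a reduced divisor disjoint from $F$. In
particular $R \leq R_{red} + r$. Since $h^0(\omega(-2p)) = g-2$, the
system $|\omega(-2p-Z)|$ consists of a single divisor $K$.

We claim that some point $q$ of $R$ does not belong to $K$. Otherwise
$K + r - R$ would be effective. Its line bundle is $\beta(B)$, where
$\beta = \alpha(r-p)$. By \eqref{notdiff}, $h^0(\beta) = 0$ and
$h^1(\beta) = g-1$. The divisor $B$ is zero or general of degree $g-3$, so
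twisting by it lowers $h^1$ by $\deg B$. Hence $h^0(\beta(B)) = 0$, which
proves the claim.

Put $D = p + q + Z$. Since $D \leq \dv(a)$, Lemma \ref{equations} shows
that $\theta_D \in \Gamma_{\tC}$. We have
$$ x(\pi^*D) = \cO_{\tC}(\tD), \qquad \tD = 2\tp + \pi^*(q+Z), $$
and we look for the differentials on $\tC$ which vanish on $\tD$. The
divisor $Z + B + (R-F)$ is reduced and disjoint from $F$, so $q$ does not
belong to $B$. By \eqref{split} this gives
$$ H^0(\omega_{\tC}(-\pi^*(q+Z))) = H^0(\omega(-q-Z)) \oplus \cc\,a. $$
The first summand has dimension at least $2$, and
$H^0(\omega(-q-Z-2p)) = 0$ because $q$ does not belong to $K$. As $\pi$ is
\'etale, the first summand therefore maps isomorphically onto the
$2$-dimensional space of sections of $\omega_{\tC}(-\pi^*(q+Z))$ over the
subscheme $2\tp$. Consequently $H^0(\omega_{\tC}(-\tD))$ is spanned by a
single differential, of the form $\eta + a$ with $\eta \in H^0(\omega)$.

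In particular $h^0(\tD) = 1$. By fact (a) of Section 1, the differential
at $\cO_{\tC}(\tD)$ of a local equation of $\tT$ is a nonzero multiple of
$\eta + a$. Restricting to $P'$, we find that the differential of
$\theta_D$ at $x$ is a nonzero multiple of $a$.
\end{proof}

\noindent
Where an arXiv version is listed, section and statement numbers refer to
it.

\end{document}
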